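\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for Combinatorial Assortment Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the combinatorial assortment problem, a seller chooses which of $n$ fixed-price items to display, and each customer buys a favorite bundle. Immorlica, Lucier, Mao, Syrgkanis and Tzamos proved that revenue is hard to approximate within roughly $n^{1/2-\eps}$ for XOS valuations, and that displaying everything is a $4$-approximation when items are well-priced. We determine the optimal factors. A $(1-\eps)n$-approximation requires $2^{\Omega(n)}$ value and demand queries, even for submodular valuations, while the best single item is an $n$-approximation. For gross substitutes valuations, the best factor achievable with $Q$ queries is $\Theta(n/\log Q)$. For well-priced items, we find the exact guarantee of displaying everything under every type distribution, and show that no algorithm with subexponentially many queries does better. In particular, the factor $4$ is optimal even for gross substitutes, and the optimal factor falls to about $2.283$ under a monotone hazard rate.
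\end{abstract}

\section{Introduction}

Suppose you run a shop whose suppliers dictate every price, so that your only decision is what to put on display. Two policies need almost no thought. You can display everything, and accept that cheap products will draw customers away from expensive ones. Or you can display only the product that earns the most by itself. How much better can you do by studying your customers carefully?

Immorlica, Lucier, Mao, Syrgkanis and Tzamos~\cite{ILMST} formalized this task, for customers who buy bundles, as the \emph{combinatorial assortment problem}. A customer of type $w$ values a bundle $S$ at $w\cdot v(S)$. The valuation $v$ is shared by all customers and is accessed through queries, and $w$ is drawn from a known distribution. The problem is \emph{noiseless} if $w=1$ always.

For XOS valuations, they showed that an $o(n^{1/2-\eps})$-approximation needs exponentially many demand queries. For submodular valuations, they ruled out an FPTAS and showed that a greedy heuristic fails, which left room for a constant-factor approximation. They also proved that displaying everything is a $4$-approximation if the items are \emph{well-priced}, meaning roughly that no bundle costs less than its monopoly price. We ask: \emph{what is the best approximation factor in each of these settings?}

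\subsection{Our Results and Techniques}

Table~\ref{tab} gives the answer. Every entry is both an upper and a lower bound. The lower bounds hold for randomized algorithms with unlimited running time.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
& \multicolumn{2}{c}{Arbitrary prices} & Well-priced items\\
Valuation & noiseless & noisy & \\
\hline
Gross substitutes & $\Theta(\log n)$ & $\Theta(n/\log n)$ & $4$\\
Submodular & $\Theta(n/\log n)$ & $(1-o(1))n$ & $4$\\
XOS, subadditive & $(1-o(1))n$ & $(1-o(1))n$ & $4$\\
\hline
\end{tabular}
\caption{The optimal factor with polynomially many value and demand queries and no cardinality constraint. The upper bound of $4$ is from~\cite{ILMST}.}
\label{tab}
\end{table}

\paragraph{Negative Results}
Our main theorem raises the lower bound from $n^{1/2-\eps}$ to its optimal value, including the leading constant, and extends it to submodular valuations.

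\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1)$. A $(1-\eps)n$-approximation for combinatorial assortment requires $2^{\eps n-O(\log n)}$ queries. This holds for submodular valuations, and for XOS valuations it holds without noise. The best single item is an $n$-approximation for all subadditive valuations.
\end{theorem}

For gross substitutes valuations the buyer's own problem is easy, and one might expect the seller's to be easy too. In fact, polynomially many queries save only a logarithmic factor.

\begin{theorem}\label{thm:maings}
For gross substitutes valuations and $n^2\le Q\le 2^n$, the best approximation factor achievable with $Q$ queries is $\Theta(n/\log Q)$.
\end{theorem}

All of our lower bounds use the fact that revenue can rise when values fall. We start from a valuation under which every assortment earns little, and create a profitable assortment by \emph{lowering} the values of some hidden bundles. A demand query reports an attractive bundle, so it is no better than a value query at detecting such a change.

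\paragraph{Algorithmic Results}
Simple algorithms match the lower bounds for arbitrary prices. For well-priced items we remove all assumptions on the type distribution $\mathcal F$. Let $\rho(\mathcal F,r)$ be the largest ratio between the revenue curve of $\mathcal F$ and its lower convex envelope on $[r,\infty)$.

\begin{theorem}\label{thm:mainwp}
Fix any $\mathcal F$ and $r>0$, and suppose that every bundle $S$ costs at least $r\cdot v(S)$. Displaying all items is a $\rho(\mathcal F,r)$-approximation. Every smaller constant factor requires $2^{\Omega(n)}$ queries, even for submodular valuations.
\end{theorem}

The first half is the convexity argument of~\cite{ILMST}, carried out for general distributions. The new content is that no algorithm can improve on it, for any distribution. We also show that their constant $4$ cannot be improved even for gross substitutes, and that the optimal constant under a monotone hazard rate is $(2+\sqrt5)e^{(1-\sqrt5)/2}\approx2.283$.

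\paragraph{Extensions}
The first two columns of Table~\ref{tab} are unchanged when cardinality constraints are allowed, and Theorem~\ref{thm:main} also holds as a communication lower bound.

\subsection{Related Work}

The closest work is~\cite{ILMST}, from which we take the model and the expression of revenue through the revenue curve. We know of no later improvement to the bounds quoted above.

For customers who buy one item, Aouad et al.~\cite{AFLS} prove NP-hardness of $n^{1-\eps}$-approximation under general distributions over rankings. He et al.~\cite{HWZ} prove a similar bound for a logit model with multiple purchases. In those models customers disagree about which products are better, whereas here they differ only in a scalar. Berbeglia and Joret~\cite{BJ} analyze revenue-ordered assortments. Our logarithmic upper bound adapts their argument, and, like their tight example, our noisy instances pair geometrically growing prices with geometrically shrinking probabilities. Our $n/\log n$ upper bound uses the partitioning method for hereditary problems; see Halld\'orsson~\cite{H}.

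Lower bounds for demand queries appear in Nisan and Segal~\cite{NS} and Badanidiyuru et al.~\cite{BDO}. We follow their oracle model, and we borrow from~\cite{NS} the device of storing information in the middle layer of a submodular function. Hiding a random set on which a submodular function is unusually low is an idea of Svitkina and Fleischer~\cite{SF} and Goemans et al.~\cite{GHIM}, who use it against value queries.

\section{The Combinatorial Assortment Optimization Problem}

The items form a set $N$ of size $n$ and have prices $p_i\ge0$. We write $p(S)=\sum_{i\in S}p_i$, and $S+i$ and $S-i$ for adding and removing an item. The valuation $v$ is monotone with $v(\emptyset)=0$. A buyer draws a type $w\ge0$ from $\mathcal F$. When shown an assortment $T$, she buys a bundle $S\subseteq T$ that maximizes her utility $wv(S)-p(S)$. Ties go to the higher price, and then follow a fixed order on sets.

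Let $\Rev(T)$ be her expected payment, and let $\OPT(v)=\max_T\Rev(T)$. Put $q(w)=\Pr_{W\sim\mathcal F}[W\ge w]$. The \emph{revenue curve} is $R(w)=wq(w)$.

\paragraph{Valuation classes.}
The following classes are listed from largest to smallest~\cite{LLN,PL}.
\begin{itemize}
\item \textbf{subadditive:} $v(S\cup T)\le v(S)+v(T)$.
\item \textbf{XOS:} $v$ is a maximum of nonnegative additive functions.
\item \textbf{submodular:} $v(S\cup T)+v(S\cap T)\le v(S)+v(T)$.
\item \textbf{gross substitutes:} for all $S,T$ and $x\in S\setminus T$, some $Y\subseteq T\setminus S$ with $|Y|\le1$ satisfies
\begin{equation}\label{eq:ex}
v(S)+v(T)\le v((S-x)\cup Y)+v((T+x)\setminus Y).
\end{equation}
\item \textbf{OXS:} $v(S)$ is the maximum weight of a matching between $S$ and a fixed set of \emph{slots}, in a bipartite graph with nonnegative weights.
\end{itemize}
Property~\eqref{eq:ex} is preserved by nonnegative scaling and by adding any additive function.

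\paragraph{Queries.}
An algorithm knows the prices and $\mathcal F$. A \emph{value query} returns $v(S)$ for a given $S$. A \emph{demand query} returns a maximizer of $v(S)-\sum_{i\in S}\pi_i$ for a given vector $\pi$, with ties broken by a fixed order on sets. Our lower bounds allow both kinds. For $\gamma\ge1$, an algorithm is a \emph{$\gamma$-approximation} if on every instance, with probability at least $1/2$, it outputs $T$ with $\gamma\Rev(T)\ge\OPT(v)$.

\section{Hardness of Combinatorial Assortment}\label{sec:hard}

Each query lower bound in this paper is an application of the following indistinguishability lemma. The proofs for this section are in Appendix~\ref{app:hard}.

\begin{lemma}\label{lem:hide}
Fix prices, a type distribution, and a valuation $v_0$ under which at most $b$ distinct bundles are bought from any one assortment. Let $v$ be a random valuation such that
\begin{enumerate}
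\item $v(S)\le v_0(S)$ for all $S$, always;
\item $\Pr[v(S)\ne v_0(S)]\le\delta$ for each fixed $S$;
\item $\OPT(v)>\gamma\OPT(v_0)$ with probability at least $3/4$.
\end{enumerate}
Then a $\gamma$-approximation for any class containing these valuations requires $\frac1{4\delta}-b$ queries.
\end{lemma}

\paragraph{A single item is asymptotically optimal.}
Taking $c=\lceil\eps n\rceil-1$ in the next theorem gives the lower bounds of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lock}
Let $c\ge1$ be an integer and let $\gamma<n-c$. A $\gamma$-approximation requires
\begin{enumerate}
\item[(a)] $2^{c-2}-1$ queries for noiseless XOS valuations;
\item[(b)] $\frac14\binom{c}{\lfloor c/2\rfloor}-2$ queries for submodular valuations.
\end{enumerate}
\end{theorem}

The idea is to use $c$ free items as a combination lock. The buyer takes all the free items on display. Unless they form one secret set, the other items earn at most $1$ in total. The secret set lowers the values of those items in such a way that each of them earns about $1$.

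\paragraph{Hardness for gross substitutes.}
Under gross substitutes, a free item cannot increase the sales of the others, so a lock is impossible. We hide the profitable items themselves instead.

\begin{theorem}\label{thm:gs}
Let $k\ge1$ be an integer and let $\gamma<\lfloor n/2\rfloor/(k+1)$. A $\gamma$-approximation requires $2^{k-2}-n$ queries, both for OXS valuations and for noiseless submodular valuations.
\end{theorem}

In the OXS instance, each item earns almost all of its revenue from one type, who is nearly indifferent about buying it. Any $k$ cheaper items are enough to deter her, unless all of them belong to the hidden set.

\paragraph{Hardness for gross substitutes without noise.}
Even in the most favorable case, no constant factor is possible.

\begin{theorem}\label{thm:log}
For noiseless OXS valuations, a $(\frac19\log_2n)$-approximation requires $2^{\Omega(\sqrt n)}$ queries.
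\end{theorem}

The proof builds a ladder of price levels, in which cheap items take over the slots of expensive ones. Hidden items can take over only a fraction of those slots, so they can be sold at all levels at once.

\section{Structural and Algorithmic Results}

\paragraph{Optimal approximation for well-priced items.}
We first separate the assumption on prices from the assumption on types. The proofs for this part are in Appendix~\ref{app:wp}.

\begin{definition}[Well-priced]
For $r>0$, an instance is \emph{$r$-priced} if $p(S)\ge rv(S)$ for all $S$. A distribution with density $f$ is \emph{regular} if its virtual value $w-q(w)/f(w)$ is non-decreasing. Its \emph{Myerson reserve} is the largest maximizer of $R$. As in~\cite{ILMST}, an instance is \emph{well-priced} if $\mathcal F$ is regular, $f$ is non-increasing after the Myerson reserve $r$, and the instance is $r$-priced.
\end{definition}

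\begin{definition}[Convexity gap]
Let $\rho(\mathcal F,r)$ be the least $\rho\ge1$ such that
\[
R(\alpha x+(1-\alpha)y)\le\rho\cdot\big(\alpha R(x)+(1-\alpha)R(y)\big)\qquad\text{for all }x,y\ge r,\ \alpha\in[0,1],
\]
or $\infty$ if there is no such $\rho$.
\end{definition}

\begin{theorem}[Restatement of Theorem~\ref{thm:mainwp}]\label{thm:rho}
Fix any $\mathcal F$ and $r>0$. On $r$-priced instances, displaying $N$ is a $\rho(\mathcal F,r)$-approximation. For every fixed $\gamma<\rho(\mathcal F,r)$, a $\gamma$-approximation requires $2^{\Omega(n)}$ queries, even if $v$ is submodular and all prices are equal.
\end{theorem}

For the lower bound, we build an instance in which typical items start to sell at types $x$ and $y$, while hidden items start to sell at the intermediate type $\alpha x+(1-\alpha)y$.

It remains to evaluate $\rho$. Recall that $\mathcal F$ has a \emph{monotone hazard rate} if $-\ln q$ is convex, as for the uniform and exponential distributions. The first bound below is due to~\cite{ILMST}.

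\begin{theorem}\label{thm:const}
Let $\mathcal F$ be regular, with non-increasing density after its Myerson reserve $r$. Then $\rho(\mathcal F,r)\le4$. If $\mathcal F$ also has a monotone hazard rate, then
\[
\rho(\mathcal F,r)\le C_*:=(2+\sqrt5)\,e^{(1-\sqrt5)/2}<2.284,
\]
and equality holds for some such $\mathcal F$.
\end{theorem}

\begin{example}
The density assumption cannot be dropped. The distribution with $q(w)=\sqrt{1-w}$ on $[0,1]$ has a monotone hazard rate and reserve $2/3$. Taking $x=2/3$, $y=1$ and $\alpha\to0$ shows that $\rho=\infty$. So every constant factor requires exponentially many queries.
\end{example}

The ladder construction shows that $4$ is optimal in a much smaller class of valuations.

\begin{theorem}\label{thm:four}
For every $\gamma<4$ there is a type distribution for which a $\gamma$-approximation on well-priced OXS instances requires $2^{\Omega(n)}$ queries.
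\end{theorem}

\paragraph{Optimal approximation for arbitrary prices.}
The following algorithms match the lower bounds of Section~\ref{sec:hard}. They are analyzed in Appendix~\ref{app:alg}.

\begin{theorem}\label{thm:alg}
Using value queries alone, one can obtain
\begin{enumerate}
\item[(a)] an $n$-approximation for subadditive valuations, with $n$ queries;
\item[(b)] for any integer $k\ge1$, an $\lceil n/k\rceil$-approximation for gross substitutes valuations and for noiseless submodular valuations, with at most $n2^k$ queries;
\item[(c)] a $(1+\ln n)$-approximation for noiseless gross substitutes valuations, with $O(n^2)$ queries.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:maings} follows from part (b) with $k=\lfloor\log_2(Q/n)\rfloor$ and from Theorem~\ref{thm:gs} with $k=\lceil\log_2(Q+n)\rceil+3$. The same tradeoff holds for noiseless submodular valuations. This completes Table~\ref{tab}.

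\section{Extensions}

\paragraph{Constrained assortment.}
Suppose that at most $\ell$ items may be displayed. Appendix~\ref{app:alg} proves Theorem~\ref{thm:alg} in this generality, and our lower bounds apply because $\ell=n$ is allowed. For well-priced gross substitutes instances, \cite{ILMST} obtain a factor of $4e/(e-1)\approx6.33$. Theorem~\ref{thm:four} shows that the optimal factor for that problem is at least $4$. We do not determine it.

\paragraph{Communication.}
The lower bound of~\cite{ILMST} comes from a zero-error communication problem in which the valuation is split between two parties. Ours also holds in that setting, even if errors are allowed. The proof is in Appendix~\ref{app:lock}.

\begin{theorem}\label{thm:cc}
Suppose Alice holds $v_A$, Bob holds $v_B$, and the valuation is $\max(v_A,v_B)$. For fixed $\eps\in(0,1)$, a randomized $(1-\eps)n$-approximation requires $2^{\eps n-O(\log n)}$ bits of communication. This holds when all three valuations are submodular, and it holds without noise when all three are XOS.
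\end{theorem}

\begin{thebibliography}{99}
\bibitem{AFLS} A.~Aouad, V.~Farias, R.~Levi, and D.~Segev. The approximability of assortment optimization under ranking preferences. \emph{Operations Research}, 66(6):1661--1669, 2018.
\bibitem{BDO} A.~Badanidiyuru, S.~Dobzinski, and S.~Oren. Optimization with demand oracles. In \emph{EC}, 2012. arXiv:1107.2869.
\bibitem{BJ} G.~Berbeglia and G.~Joret. Assortment optimisation under a general discrete choice model: A tight analysis of revenue-ordered assortments. In \emph{EC}, 2017. arXiv:1606.01371.
\bibitem{GHIM} M.~Goemans, N.~Harvey, S.~Iwata, and V.~Mirrokni. Approximating submodular functions everywhere. In \emph{SODA}, 2009.
\bibitem{H} M.~Halld\'orsson. Approximations of weighted independent set and hereditary subset problems. \emph{Journal of Graph Algorithms and Applications}, 4(1), 2000.
\bibitem{HM} J.~Hatfield and P.~Milgrom. Matching with contracts. \emph{American Economic Review}, 95(4), 2005.
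\bibitem{HWZ} T.~He, Z.~Wu, and Y.~Zhang. Assortment optimization under logit-based multi-purchase choice models. arXiv:2603.26056, 2026.
\bibitem{ILMST} N.~Immorlica, B.~Lucier, J.~Mao, V.~Syrgkanis, and C.~Tzamos. Combinatorial assortment optimization. arXiv:1711.02601, 2017. Also in \emph{WINE}, 2018, and \emph{ACM Transactions on Economics and Computation}, 9(1), 2021.
\bibitem{KS} B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM Journal on Discrete Mathematics}, 5(4), 1992.
\bibitem{LLN} B.~Lehmann, D.~Lehmann, and N.~Nisan. Combinatorial auctions with decreasing marginal utilities. In \emph{EC}, 2001.
\bibitem{NS} N.~Nisan and I.~Segal. The communication requirements of efficient allocations and supporting prices. \emph{Journal of Economic Theory}, 129(1), 2006.
\bibitem{PL} R.~Paes Leme. Gross substitutability: An algorithmic survey. \emph{Games and Economic Behavior}, 106, 2017.
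\bibitem{SF} Z.~Svitkina and L.~Fleischer. Submodular approximation: Sampling-based algorithms and lower bounds. \emph{SIAM Journal on Computing}, 40(6), 2011.
\end{thebibliography}

\appendix

\section{Missing Proofs of Section~\ref{sec:hard}}\label{app:hard}

We use two Chernoff bounds for a binomial variable $X$. If $\mathbb EX\le\mu$, then $\Pr[X\ge2\mu]\le e^{-\mu/3}$. If $\mathbb EX=\mu$, then $\Pr[X\le\mu/2]\le e^{-\mu/8}$.

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
Take an algorithm that makes at most $Q$ queries. Fix its coins and run it on $v_0$, obtaining an assortment $T$. Mark the sets asked in value queries, the sets returned by demand queries, and the bundles bought from $T$ under $v_0$. At most $Q+b$ sets are marked, and they do not depend on $v$. So with probability at least $1-(Q+b)\delta$, the valuations agree on all of them. Assume that they do.

Passing from $v_0$ to $v$ keeps the utility of each marked set and raises the utility of no set. A marked maximizer therefore remains a maximizer, no new maximizer appears, and the marked set still wins the tie-breaking. By induction, the run on $v$ receives the same answers and outputs $T$. For the same reason, every type buys the same bundle from $T$, so $T$ earns at most $\OPT(v_0)$ under $v$.

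Averaging over the coins, the algorithm succeeds on $v$ with probability at most $(Q+b)\delta+1/4$. This must be at least $1/2$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lock} and~\ref{thm:cc}}\label{app:lock}

Let $m=n-c$. The items are a set $C$ of $c$ \emph{keys}, each of price $0$, and a set $E=\{1,\dots,m\}$. We write a bundle as $X=K\cup S$ with $K\subseteq C$ and $S\subseteq E$. In both parts we define a valuation $v_{\mathcal H}$ for a family $\mathcal H$ of subsets of $C$, and let $v_0$ be the valuation for the empty family.

\begin{proof}[Proof of Theorem~\ref{thm:lock}(a)]
Each item of $E$ has price $1$. Let $G=(2m+1)c+2m$ and define
\[
v_{\mathcal H}(X)=nG\cdot\one[X\ne\emptyset]+(2m+1)|K|+
\begin{cases}2|S|&\text{if }K\in\mathcal H,\\ 2m\cdot\one[S\ne\emptyset]&\text{otherwise.}\end{cases}
\]
The last term lies in $[0,2m]$ and is monotone in $S$. So $v_{\mathcal H}$ is monotone, and adding a key strictly increases it.

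To see that $v_{\mathcal H}$ is XOS, take for each nonempty $X$ the additive function with weight $v_{\mathcal H}(X)/|X|$ on each item of $X$ and $0$ elsewhere. It agrees with $v_{\mathcal H}$ on $X$. On a nonempty $Y\subsetneq X$ it is at most $(1-1/n)(n+1)G\le nG\le v_{\mathcal H}(Y)$. By monotonicity it is at most $v_{\mathcal H}$ everywhere, so $v_{\mathcal H}$ is the maximum of these functions.

The buyer takes the whole set $K$ of displayed keys. If $K\notin\mathcal H$, a second item of $E$ adds no value, so the revenue is at most $1$. If $K\in\mathcal H$, every item of $E$ adds at least $2$, so $K\cup E$ earns $m$.

Finally, $v_{\mathcal H}\le v_0$, with equality unless $K\in\mathcal H$. Let $\mathcal H$ consist of one uniformly random subset of $C$, and apply Lemma~\ref{lem:hide} with $\delta=2^{-c}$ and $b=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lock}(b)]
Choose $B>2m$ with $m(1-1/B)>\gamma$. Item $j\in E$ has price $p_j=B^{j-1}$. There are $m$ types $w_1<\dots<w_m$, given by
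\[
1/w_i=2m+1/p_i,\qquad q(w_i)=1/p_i .
\]
Let $k=\lfloor c/2\rfloor$, and let $\mathcal H$ contain only sets of size $k$. Put $\psi(t)=3m^2t(2c-t)$ and
\[
d_j(K)=\begin{cases}2m&\text{if }|K|>k,\\ 2(m-j)&\text{if }K\in\mathcal H,\\ 0&\text{otherwise.}\end{cases}
\]
Each $d_j$ is non-decreasing in $K$. Define
\[
v_{\mathcal H}(X)=\psi(|K|)+2m\,p(S)+2m\cdot\one[S\ne\emptyset]-\sum_{j\in S}d_j(K).
\]

\emph{The valuation is monotone and submodular.} The marginal value of $j\in E$ is $2mp_j+2m\cdot\one[S=\emptyset]-d_j(K)$, which is nonnegative and non-increasing in $X$. The sum $\sum_{j\in S}d_j(K)$ lies in $[0,2m^2]$, while adding a key increases $\psi$ by at least $3m^2$. So keys have strictly positive marginal value. It remains to check that
\[
v_{\mathcal H}(X+a+a')-v_{\mathcal H}(X+a)-v_{\mathcal H}(X+a')+v_{\mathcal H}(X)\le0
\]
for distinct keys $a,a'\notin X$. Here $\psi$ contributes $-6m^2$, and the terms $d_j$ contribute at most $4m^2$.

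\emph{Revenue.} Every type takes the whole set $K$ of displayed keys. Dividing her utility by $w_i$, we see that type $w_i$ then chooses $S$ to maximize
\[
2m\cdot\one[S\ne\emptyset]-\sum_{j\in S}\big(d_j(K)+p_j/p_i\big).
\]
She buys at most one item of $E$. She never buys an item $j>i$, because $p_j/p_i>2m$. There are three cases.
\begin{enumerate}
\item If $|K|>k$, she buys no item of $E$.
\item If $|K|\le k$ and $K\notin\mathcal H$, only the cheapest displayed item $j\in E$ can be sold. The revenue is at most $p_jq(w_j)=1$.
\item If $K\in\mathcal H$, item $j$ gives her $2j-p_j/p_i$. This equals $2i-1$ for $j=i$ and is less than $2i-2$ for $j<i$. So she buys item $i$ from $K\cup E$. Her type has probability at least $(1-1/B)/p_i$, and hence $K\cup E$ earns at least $m(1-1/B)>\gamma$.
\end{enumerate}
Again $v_{\mathcal H}\le v_0$, with equality unless $K\in\mathcal H$. Let $\mathcal H$ consist of one uniformly random $k$-subset of $C$, and apply Lemma~\ref{lem:hide} with $\delta=1/\binom ck$ and $b=2$.
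\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
Take $c=\lceil\eps n\rceil-1$ and $\gamma=(1-\eps)n$. Give Alice a family $\mathcal A$ and Bob a family $\mathcal B$. In both constructions, $\max(v_{\mathcal A},v_{\mathcal B})=v_{\mathcal A\cap\mathcal B}$. If the families intersect, a $\gamma$-approximate assortment $T$ earns more than $1$, which forces $T\cap C\in\mathcal A\cap\mathcal B$. The parties can test this membership with two bits. Two runs of the protocol therefore decide whether the families are disjoint, with error at most $1/4$. Disjointness on a universe of size $M$ requires $\Omega(M)$ bits of bounded-error communication~\cite{KS}. Here $M\ge\binom c{\lfloor c/2\rfloor}\ge2^c/(c+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gs}}

Let $N=\{1,\dots,n\}$, $\eta=1/(2n)$ and $g_0(S)=\min\{|S|,k\}$. Let $H$ be a uniformly random set of $\lfloor n/2\rfloor$ items. In each part we define $g_H\le g_0$, with equality unless $S\subseteq H$ and $|S|\ge k$. For fixed $S$, this exception has probability at most $2^{-k}$. We obtain $v_H$ and $v_0$ by adding the same additive function to $g_H$ and $g_0$. By Lemma~\ref{lem:hide} with $b=n$, it suffices to show that $\OPT(v_0)\le k+1$ and $\OPT(v_H)\ge|H|$.

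\paragraph{OXS valuations.}
The function $g_H$ has $k$ slots. Every item has weight $1$ in each of the first $k-1$ slots. In the last slot, item $j$ has weight $j/n$ if $j\in H$, and weight $1$ otherwise. Thus
\[
g_H(S)=k-1+\frac{\max S}{n}\qquad\text{if }S\subseteq H\text{ and }|S|\ge k,
\]
and $g_H(S)=g_0(S)$ in all other cases. Set $p_j=n^{j-1}$, and take $n$ types $w_i=1/(n+1-i)$ with $q(w_i)=1/p_i$. For $g\in\{g_0,g_H\}$, the valuation is
\[
g(S)+\sum_{j\in S}(p_j/w_j-\eta).
\]
This is OXS: add $p_j/w_j-\eta$ to every edge of item $j$, and give $j$ a private slot of that weight.

Type $w_i$ maximizes $g(S)+\sum_{j\in S}((i-j)p_j-\eta)$. The marginal values of $g$ lie in $[0,1]$. So from an assortment $T$ she buys all of $T_{<i}=\{j\in T:j<i\}$, and no item $j>i$. If $i\in T$, she buys it exactly when $g(T_{<i}+i)-g(T_{<i})\ge\eta$. Item $i$ earns $p_iq(w_i)=1$ if this inequality holds. Otherwise only higher types buy it, and it earns at most $1/n$.

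For $g_0$, the inequality holds only for the first $k$ items of $T$. Hence $\OPT(v_0)\le k+1$. For $g_H$ and $T=H$, the left side is always at least $1/n$, because $i$ is larger than every element of $H_{<i}$. Hence $H$ earns $|H|$.

\paragraph{Noiseless submodular valuations.}
Let $\psi(t)=\min\{t,\;k-1+(t-k+1)/n\}$ and
\[
g_H(S)=\min\{k,\;|S\setminus H|+\psi(|S\cap H|)\}.
\]
Since $\psi$ is concave and increasing, $g_H$ is monotone and submodular. It equals $g_0(S)$ if $|S\cap H|<k$. It also equals $g_0(S)=k$ if $|S\cap H|\ge k$ and $S\not\subseteq H$.

All prices are $1$, and the valuation is $g(S)+(1-\eta)|S|$. The buyer's utility is then $g(S)-\eta|S|$. Under $g_0$ she buys at most $k$ items. On subsets of $H$ we have $g_H(S)=\psi(|S|)$, whose increments are at least $1/n>\eta$. So under $g_H$ she buys all of the assortment $H$. \qed

\subsection{The ladder, and the proof of Theorem~\ref{thm:log}}\label{app:ladder}

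Fix integers $L\ge1$, $B\ge2$ and $1/\eps\ge2$, and a positive multiple $s$ of $1/\eps$. Level $j\in\{1,\dots,L\}$ has $s_j=sB^j$ slots and $4s_j/\eps$ items, each of price $p_j>0$. An item of level $j$ may occupy any slot of a level $i\le j$, with weight $a_{ij}>0$. We call it a \emph{native} there if $i=j$, and a \emph{guest} if $i<j$. Let $v_0$ be the resulting OXS valuation.

There are at most $8sB^L/\eps$ items. We pad their number to $n$ with worthless items of price $1$. Since prices are positive, every item of a purchased bundle is used in any optimal matching of that bundle.

Put each item in $H$ independently with probability $\eps/2$. Declare $(1-\eps)s_i$ slots of each level $i$ to be \emph{reserved}. The OXS valuation $v_H$ is obtained by forbidding items of $H$ to be guests in reserved slots. Clearly $v_H\le v_0$.

\begin{lemma}\label{lem:ladder}
For each fixed $S$, $\Pr[v_H(S)\ne v_0(S)]\le Le^{-\eps s/6}$. With probability at least $1-Le^{-s/4}$, some assortment with $(1-\eps)s_j$ items of each level $j$ is bought in full, under $v_H$, by every type $w>\max_jp_j/a_{jj}$.
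\end{lemma}

\begin{proof}
Fix an optimal matching for $v_0(S)$. The slots of level $i$ hold at most $s_i$ guests. The probability that more than $\eps s_i$ of these lie in $H$ is at most $e^{-\eps s_i/6}$. If this happens at no level, we can permute the slots within each level so that guests from $H$ avoid the reserved slots. Then $v_H(S)=v_0(S)$.

The expected number of level-$j$ items in $H$ is $2s_j$. So with probability at least $1-Le^{-s/4}$, we can choose $T\subseteq H$ with the stated number of items at each level. The reserved slots of level $j$ are available only to the level-$j$ items of $T$, and there are as many slots as items. If a bundle omits one of these items, one of these slots is free. Adding the item then raises utility by at least $wa_{jj}-p_j>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Take $B=2$, $\eps=1/2$, $s=2\lfloor\sqrt n/2\rfloor$ and $L=\lfloor\frac12\log_2n\rfloor-4$, so that $8sB^L/\eps\le n$. Set
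\[
p_j=1/s_j,\qquad a_{ij}=p_j+(L+1)^j(L+1-i).
\]
The assortment of Lemma~\ref{lem:ladder} earns $L/2$.

Now consider a nonempty bundle bought under $v_0$, with an optimal matching. Let $e$ be an item of the lowest level $j_0$ in the bundle. It occupies a slot of some level $i_0\le j_0$. Suppose another item, of level $j$, occupies a slot of level $i>j_0$. Then $j>j_0$. Dropping $e$ and moving that item to the slot of $e$ changes the utility by at least
\[
(L+1)^j(i-i_0)-(L+1)^{j_0}(L+1-i_0)\ge(L+1)^{j_0+1}-L(L+1)^{j_0}>0,
\]
a contradiction. So the bundle fits in the slots of levels at most $j_0$. It has fewer than $2s_{j_0}$ items, each of price at most $1/s_{j_0}$. Hence $\OPT(v_0)<2$.

For large $n$, Lemma~\ref{lem:hide} applies with $\gamma=L/4\ge\frac19\log_2n$, $\delta=Le^{-s/12}$ and $b=1$.
\end{proof}

\section{Missing Proofs for Well-Priced Items}\label{app:wp}

We begin with the revenue formula of~\cite{ILMST}. In an $r$-priced instance, the function $u_T(w)=\max_{S\subseteq T}(wv(S)-p(S))$ is convex and piecewise linear. It vanishes on $[0,r]$, and its final slope is $v(T)$. So
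\[
u_T(w)=\sum_t\Delta_t(w-z_t)^+,\qquad\text{where }\Delta_t>0,\quad z_t\ge r,\quad\sum_t\Delta_t=v(T).
\]
Since ties go to the higher price, type $w>0$ buys a bundle corresponding to the linear piece just to the right of $w$. That bundle has value $\sum_{z_t\le w}\Delta_t$ and price $\sum_{z_t\le w}\Delta_tz_t$. Type $0$ pays nothing. Taking expectations gives
\begin{equation}\label{eq:rev}
\Rev(T)=\sum_t\Delta_tR(z_t).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:rho}}

\paragraph{Upper bound.}
Assume that $\rho=\rho(\mathcal F,r)$ is finite. Let $\check R$ be the lower convex envelope of $R$ on $[r,\infty)$. In one dimension the envelope is the infimum over chords, so $R/\rho\le\check R\le R$. Also $\check R(w)/w\le q(w)\to0$, so the convex function $\check R$ is non-increasing. Define $\Phi(T)=\sum_t\Delta_t\check R(z_t)$.

Let $y_1<\dots<y_M$ be the breakpoints of all the functions $u_T$. Interpolate $\check R$ linearly between these points, and extend it by a constant after $y_M$. The result is convex, nonnegative and non-increasing. So on $[y_1,\infty)$ it has the form $c_0+\sum_jc_j(y_j-z)^+$ with nonnegative coefficients. Therefore
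\[
\Phi(T)=c_0v(T)+\sum_jc_ju_T(y_j),
\]
which is monotone in $T$. By~\eqref{eq:rev}, $\Rev(T)\le\rho\Phi(T)\le\rho\Phi(N)\le\rho\Rev(N)$.

\paragraph{Lower bound.}
Since $1\le\gamma<\rho$, there are $r\le x<y$ and $\alpha,\eps\in(0,1)$ such that
\[
(1-\eps)R(z)>\gamma A,\qquad\text{where }z=\alpha x+(1-\alpha)y,\quad A=\alpha R(x)+(1-\alpha)R(y).
\]
Define the constants
\[
\kappa=\frac1x-\frac1y,\qquad\beta=\kappa\alpha x=1-\frac zy,\qquad\theta=\frac{\eps\alpha x}{4z}.
\]
Every item has price $\pi=2z/(\theta n)$, and we take $n$ large enough that $\pi\le z$. Put each item in $H$ independently with probability $\theta$. Let $\psi(P)=\min\{\kappa P,\;\beta P/z+\eps\beta\}$, and define
\begin{align*}
v_0(S)&=\min\big\{1,\;p(S)/y+\min\{\beta,\;\kappa p(S)\}\big\},\\
v_H(S)&=\min\big\{1,\;p(S)/y+\min\{\beta,\;\kappa p(S\setminus H)+\psi(p(S\cap H))\}\big\}.
\end{align*}
Both are monotone and submodular, because $\psi$ is concave and increasing, and these properties survive sums and truncation at a constant. We have $v_H(S)\le v_0(S)\le p(S)/x$, so the instances are $r$-priced.

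\emph{Revenue under $v_0$.} As a function of $p(S)$, the value has slope $1/x$ up to $\alpha x$, then slope $1/y$ up to $z$, and then slope $0$. Types below $x$ pay nothing. Types below $y$ pay less than $\alpha x+\pi$, and all types pay less than $z+\pi$, since otherwise dropping an item would raise their utility. So type $w$ pays at most
\[
\alpha x\cdot\one[w\ge x]+(1-\alpha)y\cdot\one[w\ge y]+\pi,
\]
and $\OPT(v_0)\le A+\pi$. At most one bundle of each size is bought from an assortment, so we may take $b=n+1$.

\emph{Revenue under $v_H$.} With probability at least $1-e^{-\theta n/8}$, we have $p(H)\ge z$. Then choose $T\subseteq H$ with $(1-\eps)z-\pi<p(T)\le(1-\eps)z$. For $S\subseteq T$ we have $\psi(p(S))\le\beta$ and $p(S)/y+\beta\le1$, so $v_H(S)=p(S)/y+\psi(p(S))$. Both slopes of $\psi$ are at least $\beta/z=1/z-1/y$. Hence every marginal value within $T$ is at least $\pi/z$, and every type $w\ge z$ buys all of $T$. This gives $\OPT(v_H)\ge(1-\eps)R(z)-\pi$, which exceeds $\gamma(A+\pi)$ for large $n$.

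\emph{The change is hidden.} If $p(S\cap H)\le\eps\alpha x$, then $\psi(p(S\cap H))=\kappa p(S\cap H)$, and so $v_H(S)=v_0(S)$. This condition says that $|S\cap H|\le2\theta^2n$. If $p(S)\le2z$, then $|S|\le\theta n$, and the condition fails with probability at most $e^{-\theta^2n/3}$. If $p(S)>2z$, fix $S'\subseteq S$ with $z\le p(S')\le2z$. Except with the same probability, $v_H(S')=v_0(S')=1$, and then $v_H(S)=v_0(S)=1$.

Lemma~\ref{lem:hide} with $\delta=e^{-\theta^2n/3}$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:const}}

On $[r,\infty)$, the function $q$ is convex, and $R$ is non-increasing by regularity. Let $C=4$, or $C=C_*$ in the case of a monotone hazard rate. We must bound $R(z)$ by $C$ times the value of any chord at $z$. This is trivial if $z=r$ or $q(z)=0$, so assume otherwise.

Write a supporting line of $q$ at $z$ as $\sigma\cdot(h-w)$. Here $\sigma>0$, since $q$ tends to $0$, and $h>z$. We claim that
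\begin{equation}\label{eq:line}
C\cdot R(w)\ge\sigma h(h-w)\qquad\text{for all }w\ge r.
\end{equation}
This suffices, since the right side is affine in $w$ and is at least $\sigma z(h-z)=R(z)$ at $w=z$.

For $w\ge h$ the claim is trivial. For $h/2\le w<h$ it follows from $R(w)\ge\sigma w(h-w)$ and $C\ge2$. For $r\le w<h/2$ we have $R(w)\ge R(h/2)\ge\sigma h^2/4$, which proves~\eqref{eq:line} for $C=4$.

Now suppose that $-\ln q$ is convex, and let $r\le w<h/2$. Since $R$ is non-increasing, the right derivative of $-\ln q$ at $w$ is at least $1/w$. With $t=h/w>2$, convexity gives
\[
q(w)\ge e^{(h-2w)/w}\,q(h-w)\ge e^{t-2}\sigma w .
\]
Hence $\sigma h(h-w)/R(w)\le t(t-1)e^{2-t}$. On $[2,\infty)$ this expression is largest at $t_*=(3+\sqrt5)/2$, where it equals $C_*$. This proves~\eqref{eq:line}.

For equality, let $q(w)=e^{-w}$ on $[0,t_*-1]$ and $q(w)=e^{1-t_*}(t_*-w)$ on $[t_*-1,t_*]$. The density is non-increasing, the hazard rate is non-decreasing, and the reserve is $1$. For the chord from $x=1$ to $y=t_*$, the ratio at $z\in[t_*-1,t_*)$ is $z(t_*-1)e^{2-t_*}$. It tends to $C_*$ as $z\to t_*$. \qed

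\subsection{Proof of Theorem~\ref{thm:four}}

Choose $1<z<h<2$ with $zh>\gamma$. Then choose integers $L$, $B\ge4$ and $1/\eps$ so large that
\begin{equation}\label{eq:gap}
\frac{(1-\eps)z(h-z)}{\alpha+1/L}>\gamma,\qquad\text{where }\alpha=\frac{h-z}h+\frac2B .
\end{equation}
This is possible because the left side tends to $zh$. Note that $\alpha<1$.

\paragraph{The distribution.}
Let $r=B^{-L}$, $\theta=2-h$ and $\lambda=1/(1/r-\theta)$. Types lie in $[r,h]$, with
\[
q(w)=\begin{cases}\lambda(1/w-\theta)&\text{for }r\le w\le1,\\ \lambda(h-w)&\text{for }1\le w\le h.\end{cases}
\]
This function is continuous, with $q(r)=1$ and $q(h)=0$. The density is $\lambda/w^2$ and then $\lambda$, so it is non-increasing. The virtual value is $\theta w^2$ and then $2w-h$, so it is continuous, increasing and positive. Thus $\mathcal F$ is regular with Myerson reserve $r$, and $R(w)\le R(r)\le\lambda$ for all $w$.

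\paragraph{The instance.}
Use the ladder of Appendix~\ref{app:ladder}. Let $s$ be the largest multiple of $1/\eps$ with $8sB^L/\eps\le n$, so that $s=\Theta(n)$. Set
\[
p_j=z/s_j,\qquad a_{jj}=1/s_j,\qquad a_{ij}=\alpha/s_i\quad\text{for }i<j.
\]
Every weight is at most $1/s_1$, and every price is at least $1/s_L\ge r/s_1$. So the instances are well-priced. The assortment of Lemma~\ref{lem:ladder} costs $(1-\eps)Lz$ and is bought by every type above $z$. Hence, with probability tending to $1$,
\[
\OPT(v_H)\ge(1-\eps)Lz\cdot\lambda(h-z).
\]

\paragraph{Revenue under $v_0$.}
Fix an assortment $T$, and let $S$ be the bundle bought by type $h$. Since $R$ vanishes after $h$, equation~\eqref{eq:rev} gives
\[
\Rev(T)\le\lambda\sum_{z_t\le h}\Delta_t=\lambda v_0(S).
\]
Take an optimal matching of $S$, and suppose that two levels $i<j$ both contain natives. Drop a native of level $i$, and move a native of level $j$ into its slot. The utility of type $h$ changes by at least
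\[
\frac{h\alpha}{s_i}-\frac h{s_j}-\frac{h-z}{s_i}=\frac{2h}{Bs_i}-\frac h{s_j}>0,
\]
a contradiction. So natives appear at no more than one level, and their total weight is at most $1$. The guests in the slots of each level have total weight at most $\alpha$. Hence $\OPT(v_0)\le\lambda(1+\alpha L)$.

By~\eqref{eq:gap}, $\OPT(v_H)>\gamma\OPT(v_0)$ with probability tending to $1$. Under $v_0$, the value and price of a purchased bundle depend only on its number of items at each level, so we may take $b=(n+1)^L$. Lemma~\ref{lem:hide} with $\delta=Le^{-\eps s/6}$ now gives the bound $2^{\Omega(n)}$. \qed

\section{Missing Proofs for Arbitrary Prices (Theorem~\ref{thm:alg})}\label{app:alg}

We allow a cardinality constraint $\ell\ge1$, and let $T^*$ be an optimal feasible assortment. For a fixed type $w$, write $U(S)=wv(S)-p(S)$, and call $S\subseteq T$ \emph{optimal in $T$} if it maximizes $U$ over the subsets of $T$.

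\begin{lemma}\label{lem:sub}
Let $S$ be optimal in $T$.
\begin{enumerate}
\item[(i)] If $v$ is submodular, then every $S'\subseteq S$ is optimal in $S'$.
\item[(ii)] If $v$ is gross substitutes and $T'\subseteq T$, then some bundle that is optimal in $T'$ contains $S\cap T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $X\subseteq S'$, submodularity gives $U(S')-U(S'\setminus X)\ge U(S)-U(S\setminus X)\ge0$.

(ii) Let $D$ be optimal in $T'$, with $|D\cap S|$ as large as possible. Suppose $x\in(S\cap T')\setminus D$. By~\eqref{eq:ex}, some $Y\subseteq D\setminus S$ satisfies
\[
U(S)+U(D)\le U((S-x)\cup Y)+U((D+x)\setminus Y).
\]
The first term on the right is at most $U(S)$. So $(D+x)\setminus Y$ is optimal in $T'$ and shares more items with $S$, a contradiction.
\end{proof}

\paragraph{Part (a).}
Display the best single item. If type $w$ buys $S$ from $T^*$ and $i\in S$, then subadditivity gives $wv(\{i\})\ge w(v(S)-v(S-i))\ge p_i$. So she pays $p_i$ when only $i$ is displayed. Hence $\Rev(T^*)\le\sum_i\Rev(\{i\})$.

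\paragraph{Part (b).}
Partition $N$ into $\lceil n/k\rceil$ blocks of size at most $k$. Query every subset of every block, and output the best feasible assortment contained in a block.

For gross substitutes, suppose that a type buys $S$ from $T^*$. By Lemma~\ref{lem:sub}(ii), she pays at least $p(S\cap P)$ when shown $T^*\cap P$, for each block $P$. Hence $\Rev(T^*)\le\sum_P\Rev(T^*\cap P)$.

In the noiseless submodular case, let $S$ be the bundle bought from $T^*$. Lemma~\ref{lem:sub}(i) gives $\Rev(T^*)=p(S)=\sum_P\Rev(S\cap P)$. In both cases, one of the feasible assortments in the sum earns at least $\Rev(T^*)/\lceil n/k\rceil$.

\paragraph{Part (c).}
Let $d(T)$ be the largest size of a bundle that is optimal in $T$. The monotonicity of $d$ is known as the law of aggregate demand~\cite{HM}. We include a proof because it also gives the algorithm.

Let $U'(S)=U(S)+\eta|S|$, with $\eta>0$ so small that $U'$ compares bundles first by utility and then by size. The algorithm makes these comparisons directly and does not need $\eta$. Suppose that $D$ maximizes $U'$ in $T$ and $D'$ maximizes $U'$ in $T+e$, where $e\notin T$. If $e\notin D'$, then $D$ is also a maximizer in $T+e$. Otherwise~\eqref{eq:ex} gives $Y\subseteq D\setminus D'$ with $|Y|\le1$ and
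\[
U'(D')+U'(D)\le U'((D'-e)\cup Y)+U'((D+e)\setminus Y).
\]
The first term on the right is at most $U'(D)$, so $(D+e)\setminus Y$ is a maximizer in $T+e$. In both cases $d(T+e)\ge d(T)$, and a new maximizer is found among at most $n+1$ candidates.

Order the items by non-increasing price, and let $T_t$ consist of the first $t$. Using $O(n^2)$ queries in total, compute for every $t$ a bundle $D_t$ of size $d(T_t)$ that is optimal in $T_t$. Keep its $\min\{\ell,|D_t|\}$ most expensive items. By Lemma~\ref{lem:sub}(i), each resulting set earns its full price when displayed. Output the best one, and let $A$ be its revenue.

Let $S$ be the bundle bought from $T^*$. Suppose that its $j$th item in this order is the $t$th item overall, and has price $\pi_j$. By Lemma~\ref{lem:sub}(i), $d(T_t)\ge d(S\cap T_t)=j$. Since $j\le\ell$, it follows that $A\ge j\pi_j$. Therefore
\[
\Rev(T^*)=\sum_{j=1}^{|S|}\pi_j\le A\sum_{j=1}^{n}\frac1j\le(1+\ln n)A .
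\]
This completes the proof. \qed

\end{document}
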